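\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
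\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Kb}{\mathscr{K}^{\mathrm{b}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\op}{\overline{p}}
\newcommand{\oq}{\overline{q}}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}

\title[The flop-flop spherical functor]{Uniqueness and boundedness for the flop-flop spherical functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbacovi attached a four periodic semiorthogonal decomposition and a conservative spherical functor to a roof that induces derived equivalences. The inverse twist of this functor is the flop-flop autoequivalence. We replace his hypotheses with necessary and sufficient ones. We then prove that his functor is unique, once normalised, when the roof is the fibre product of two contractions with fibres of dimension at most three, and in any dimension in the presence of suitable tilting bundles. This proves his conjecture on the Abuaf flop.

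We also prove bounded versions of the decomposition with no assumption on Tor dimension. Finally, we show that the bounded quotient category embeds in the unbounded one for closed correspondences with fibres of dimension at most one, and that neither condition can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crossing a flop and coming back usually acts non-trivially on the derived category. To describe this action, take a roof of schemes $X_- \xleftarrow{p} \hX \xrightarrow{q} X_+$. We call it \emph{invertible} if $q_*p^* \colon \Dqc(X_-) \to \Dqc(X_+)$ is an equivalence, and we write $F = q_*p^*p_*q^*$ for its \emph{flop-flop functor}. Segal showed, by means of a square-zero extension, that every autoequivalence is a spherical twist \cite{Seg}. It is therefore reasonable to ask for a spherical functor with inverse twist $F$ that comes from the geometry, and then to ask how many other choices there are.

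The first question was answered by Bodzenta and Bondal for flops of curves \cite{BB}, and by Barbacovi in the following generality \cite{Bar}. Let $\sB_- \xleftarrow{\alpha_-} \sA \xrightarrow{\alpha_+} \sB_+$ be functors with fully faithful left adjoints $\alpha_\pm^L$. Set
\[
\Phi_\pm = \alpha_\pm \alpha_\mp^L, \qquad F = \Phi_+\Phi_-, \qquad \K = \ker \alpha_- \cap \ker \alpha_+ .
\]
Write $\oa_\pm$ for the functors induced on $\sA/\K$, and $\Psi \colon \ker \oa_- \to \sB_+$ for the restriction of $\oa_+$. Suppose that the categories are compactly generated, that $\alpha_\pm$ are continuous, and that both $\Phi_\pm$ are equivalences. Then \cite[Theorem 1.0.1]{Bar} gives a four periodic semiorthogonal decomposition (SOD)
\begin{equation}\label{eq:sod}
\sA/\K = \langle \ker \oa_-, \sB_- \rangle = \langle \sB_-, \ker \oa_+ \rangle = \langle \ker \oa_+, \sB_+ \rangle = \langle \sB_+, \ker \oa_- \rangle ,
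\end{equation}
and shows that $\Psi$ is spherical with inverse twist $F$. The link between such SODs and spherical functors goes back to \cite{HLS}. We begin by finding the exact hypotheses for this theorem.

\begin{thm}[Theorem \ref{thm:general}, Proposition \ref{prop:roof}]\label{intro:general}
Let $\alpha_\pm$ be functors between arbitrary enhanced triangulated categories which have fully faithful left adjoints and have right adjoints. Then \eqref{eq:sod} holds if and only if both $\Phi_\pm$ are equivalences. The functor $\Psi$ is spherical if and only if $F$ is an equivalence, and then $T_\Psi^{-1} \simeq F$.

For $\alpha_- = p_*$ and $\alpha_+ = q_*$ all these conditions, including $p_*\cO_{\hX} \simeq \cO_{X_-}$ and $q_*\cO_{\hX} \simeq \cO_{X_+}$, follow from the invertibility of the roof.
\end{thm}

In the setting of \cite{Bar} the right adjoints exist by Brown representability. The criterion for sphericity rests on a known principle, namely that a conservative functor with invertible twist is spherical; see \cite[Corollary 3.3]{Zha} and the earlier \cite{Mea}, \cite{Chr}.

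Our main result concerns the second question.

\begin{thm}[Theorem \ref{thm:unique}]\label{intro:unique}
Let $f_\pm \colon X_\pm \to Y$ be proper, with $f_{\pm *}\cO_{X_\pm} \simeq \cO_Y$ and fibres of dimension at most three. Assume that the roof $\hX = X_- \times_Y X_+$ is invertible. If $\Psi' \colon \sC \to \Dqc(X_+)$ is a spherical functor with cocomplete source, $T_{\Psi'}^{-1} \simeq F$, and $\RG \circ \Psi' = 0$, then there is an equivalence
\[
\sC / \ker \Psi' \simeq \ker \op_*
\]
carrying $\Psi'$ to $\Psi$. If $H^0(\cO_{X_+}) = k$, there are exactly two conservative spherical functors with cocomplete source and inverse twist $F$: the functor $\Psi$, and the one given by the square-zero extension.
\end{thm}

The first assertion also holds in any fibre dimension when $X_\pm$ carry compatible tilting bundles. It is not formal: Christ showed that in general a spherical functor cannot be recovered even from its inverse twist together with the map to the identity \cite{Chr}. Further constructions of source categories, by truncating derived quotients, are given in \cite{Zha}.

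Theorem \ref{intro:unique} describes $\ker \op_*$ in terms of any factorisation of $F$ into inverse twists supported on the flopping locus. In Section \ref{sect:abuaf} we use it to prove the description conjectured in \cite[\S 3.4.2]{Bar} for the Abuaf flop, and its analogue for Grassmannian flops.

\medskip

We next turn to bounded derived categories. Assume that $p$ and $q$ are proper. Put $\Kb = \K \cap \Db(\hX)$ and $j = (p,q) \colon \hX \to X_- \times X_+$, and consider the comparison functor
\[
\iota \colon \Db(\hX)/\Kb \longrightarrow \Dqc(\hX)/\K .
\]
In \cite[Theorem 1.0.2]{Bar} a four periodic SOD of $\Db(\hX)/\Kb$ is obtained when $p$ and $q$ have finite Tor dimension.

\begin{thm}[Theorem \ref{thm:bounded}]\label{intro:bounded}
For every proper invertible roof, \eqref{eq:sod} restricts to the thick subcategory generated by the image of $\iota$, with $\Db(X_\pm)$ in place of $\sB_\pm$. The category $\Db(\hX)/\Kb$ itself has such a SOD if $j$ is finite, or if one of $p$, $q$ has fibres of dimension at most two.
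\end{thm}

In particular, the bounded theorem holds for every proper invertible fibre product. For $p=q$ the last statement recovers, for schemes over a field with fibres of dimension at most two, the localisation theorem of Shen and Sun \cite{SS}. We adapt their idea of truncating after a tilt.

In \cite[\S 2.3]{Bar} it is asserted that $\iota$ is fully faithful when $p$ and $q$ have finite Tor dimension and fibres of dimension at most one. This needs a further hypothesis.

\begin{thm}[Theorems \ref{thm:curves}, \ref{thm:surface}, \ref{thm:enriques}]\label{intro:compare}
Take a proper invertible roof such that $j$ is a closed immersion and $p$, $q$ have fibres of dimension at most one. Then $\iota$ is an equivalence onto the subcategory of objects whose two pushforwards are bounded and coherent.

On the other hand, with $X_\pm$ smooth and projective, $\iota$ can fail to be full when $j$ is finite and the fibres have dimension at most one. It can also fail to be full when $j$ is a closed immersion and the fibres have dimension at most two.
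\end{thm}

The first example also shows that $\Kb$ need not be left admissible in $\Db(\hX)$, which answers a question from the introduction of \cite{Bar}.

There are two points that we do not settle. We do not know whether Theorem \ref{intro:unique} holds for fibres of dimension four or more without tilting bundles. We also do not prove the last statement of Theorem \ref{intro:bounded} for arbitrary $j$; its case $p=q$ would contain the Bondal--Orlov localisation conjecture \cite[\S 5]{BO}.

\subsection*{Notations and Conventions}
Schemes are separated and of finite type over a field $k$. In Section \ref{sect:examples} the field is algebraically closed of characteristic zero. Categories, functors and natural transformations are dg enhanced, and $\fib = \cone[-1]$. Functors are derived, and $R^ig_*$ denotes an individual direct image. The right adjoint of $g_*$ is $g^\times$; for proper $g$ it preserves bounded below complexes with coherent cohomology. The subcategories $\D^{\le n}$ and $\D^{\ge n}$ refer to the standard t-structure. Spherical functors are those of \cite{AL}, so that $T_\Psi^{-1} = \fib(\id \to \Psi\Psi^L)$.

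We use two standard facts.
\begin{enumerate}[(F1)]
\item Continuous functors $\Dqc(X) \to \Dqc(X')$ are the same as kernels in $\Dqc(X \times X')$, and composition is convolution \cite[Theorem 8.9]{Toe}. Ext groups between functors are those between their kernels, or equivalently between the corresponding bimodules.
\item $\Dqc(X)$ has a perfect generator $G$, and exterior products of generators are generators \cite{BV}. An object $E$ is bounded if and only if $\Hom(G,E[i]) = 0$ for $|i| \gg 0$ \cite[Derived Categories of Schemes, \S\,Detecting Boundedness]{Sta}.
\end{enumerate}

\section{Flop-flop and its spherical functor}

\subsection{General case}

We keep the notation of the introduction and embed $\sB_\pm$ by the left adjoints.

\begin{thm}\label{thm:general}
Assume that $\alpha_\pm$ have fully faithful left adjoints $\alpha_\pm^L$ and have right adjoints $\alpha_\pm^R$.
\begin{enumerate}[(i)]
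\item The SODs \eqref{eq:sod} hold if and only if $\Phi_+$ and $\Phi_-$ are equivalences.
\item The functor $\Psi$ is conservative, has both adjoints, and fits in a triangle
\begin{equation}\label{eq:eta}
F \xrightarrow{\eta} \id \xrightarrow{u} \Psi\Psi^L \xrightarrow{\partial} F[1].
\end{equation}
It is spherical if and only if $F$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
As in any adjoint triple, $\alpha_\pm^R$ is fully faithful because $\alpha_\pm^L$ is. The left adjoints take values in ${}^\perp\K$ and the right adjoints in $\K^\perp$. Hence all the adjunctions descend to $\sA/\K$, and we may assume $\K = 0$.

(i) We always have $\sA = \langle \ker \alpha_\pm, \im \alpha_\pm^L \rangle = \langle \im \alpha_\pm^R, \ker \alpha_\pm \rangle$. So \eqref{eq:sod} amounts to the equalities $\im \alpha_-^L = \im \alpha_+^R$ and $\im \alpha_+^L = \im \alpha_-^R$. The first implies that $\Phi_+$ is an equivalence, because $\alpha_+$ is an equivalence on $\im \alpha_+^R$.

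Conversely, consider the unit
\begin{equation}\label{eq:beta}
\beta \colon \alpha_-^L \longrightarrow \alpha_+^R \alpha_+ \alpha_-^L = \alpha_+^R \Phi_+ .
\end{equation}
The map $\alpha_+\beta$ is invertible, and $\alpha_-\beta$ is the unit of $\Phi_+ \dashv \alpha_-\alpha_+^R$. If $\Phi_+$ is an equivalence, the cone of $\beta$ therefore lies in $\K = 0$, and the first equality follows. The second is symmetric.

(ii) The functor $\Psi$ is conservative because $\K = 0$. Its adjoints are
\[
\Psi^L = \cone(\alpha_-^L\alpha_-\alpha_+^L \to \alpha_+^L), \qquad \Psi^R = \fib(\alpha_+^R \to \alpha_-^R\alpha_-\alpha_+^R).
\]
Applying $\alpha_+$ to the first formula gives \eqref{eq:eta}. So if $\Psi$ is spherical, then $F \simeq T_\Psi^{-1}$ is an equivalence.

Assume now that $F$ is an equivalence. Let $\epsilon \colon P = \alpha_-^L\alpha_- \to \id$ be the counit. Then $\eta F$ and $F\eta$ are the compositions of the counit $F^2 \to \alpha_+P^2\alpha_+^L$ with $\alpha_+ (\epsilon P) \alpha_+^L$ and $\alpha_+ (P\epsilon) \alpha_+^L$, respectively. Since $\alpha_-^L$ is fully faithful we have $\epsilon P = P\epsilon$, and so $\eta F = F \eta$.

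Write $M = \Psi\Psi^L$, with multiplication $\mu$. For $E,E' \in \sB_+$ there is a diagram with exact rows
\[
\begin{array}{ccccccc}
\Hom(E,FE') & \to & \Hom(E,E') & \to & \Hom(E,ME') & \to & \Hom(E,FE'[1]) \\
\| & & \downarrow{\scriptstyle F} & & \downarrow & & \| \\
\Hom(E,FE') & \to & \Hom(FE,FE') & \to & \Hom(ME,FE'[1]) & \to & \Hom(E,FE'[1])
\end{array}
\]
whose third vertical arrow is $g \mapsto \partial \circ \mu \circ Mg$. The first square commutes because $\eta F = F\eta$, and the others by the unit laws for $M$. By the five lemma, the third arrow is bijective.

Under adjunction this arrow is $\Hom(E, \Psi\gamma_{E'})$, where $\gamma \colon \Psi^L \to \Psi^R F[1]$ is adjoint to $\partial$. Hence $\Psi\gamma$ is invertible, and so is $\gamma$. The invertibility of $F$ and that of $\gamma$ are two of the four conditions of \cite[Theorem 5.1]{AL} for $\Psi^{\mathrm{op}}$, and any two of them imply sphericity.
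\end{proof}

For a roof we take $\alpha_- = p_*$ and $\alpha_+ = q_*$, so that $\Phi_+ = q_*p^*$ and $\Phi_- = p_*q^*$.

\begin{prop}\label{prop:roof}
If $q_*p^*$ is an equivalence, then so is $p_*q^*$, and $p^*$, $q^*$ are fully faithful.
\end{prop}

\begin{proof}
By (F1) the kernel $j_*\cO_{\hX}$ is invertible under convolution. Its transpose is then invertible too, so $\Phi_-$ is an equivalence.

The unit $E \to q_*q^*E$ has a retraction whenever $E$ is in the image of $q_*$. As $q_*$ is essentially surjective, $v \colon \cO_{X_+} \to q_*\cO_{\hX}$ has a retraction $r$. Now $e = \id - vr$ is an endomorphism of $\Phi_+\cO_{X_-}$, so $e = q_*p^*a$ for some $a \in H^0(\cO_{X_-})$. The map $p^*a$ is adjoint to $ev = 0$. Thus $e = 0$ and $v$ is invertible. By the projection formula $q^*$ is fully faithful. The same argument applies to $p^*$.
\end{proof}

We will need an explicit projection to $\K$ for an invertible roof. Given $E = E_0 \in \Dqc(\hX)$, set
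\[
E_{2m+1} = \cone(p^*p_*E_{2m} \to E_{2m}), \qquad E_{2m+2} = \cone(q^*q_*E_{2m+1} \to E_{2m+1}),
\]
and define
\begin{equation}\label{eq:L}
LE = \hocolim E_n, \qquad NE = \fib(E \to LE).
\end{equation}
Since $p_*$ kills the odd terms and $q_*$ kills the positive even ones, we have $LE \in \K$. The object $NE$ has an exhaustive filtration with graded pieces $p^*p_*E_0$, $q^*q_*E_1$, $p^*p_*E_2, \dots$, so $NE \in {}^\perp \K$. Hence $L$ is left adjoint to the inclusion of $\K$, and
\[
\Hom_{\Dqc(\hX)/\K}(E,B) = \Hom(NE,B) \qquad \text{for all } B.
\]

\subsection{Bounded derived categories}

In this subsection and the next, the roof is invertible and $p$, $q$ are proper. We write $Q \colon \Dqc(\hX) \to \Dqc(\hX)/\K$ for the quotient functor.

\begin{thm}\label{thm:bounded}
Let $\sD$ be one of the following categories:
\begin{enumerate}[(i)]
\item the thick subcategory of $\Dqc(\hX)/\K$ generated by $Q(\Db(\hX))$;
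\item $\Db(\hX)/\Kb$, provided that $j$ has fibres of dimension at most two and $R^2j_*\cO_{\hX} = 0$.
\end{enumerate}
Then, with kernels taken in $\sD$, there are SODs
\[
\sD = \langle \ker \op_*, \Db(X_-) \rangle = \langle \Db(X_-), \ker \oq_* \rangle = \langle \ker \oq_*, \Db(X_+) \rangle = \langle \Db(X_+), \ker \op_* \rangle ,
\]
whose components map to those of \eqref{eq:sod}. The functor $\oq_* \colon \ker \op_* \to \Db(X_+)$ is conservative and spherical, with inverse twist $F$.

The proviso in (ii) holds if $j$ is finite, or if one of $p$, $q$ has fibres of dimension at most two.
\end{thm}

The proof requires three lemmas. The first is a form of the known fact that the kernel of an equivalence is perfect over both factors, cf.\ \cite[Corollary 5.4]{Riz}.

\begin{lem}\label{lem:bounded}
The functors $\Phi_\pm$ restrict to equivalences between $\Db(X_-)$ and $\Db(X_+)$. For $E \in \Db(X_-)$ the complexes $j_*p^*E$ and $j_*p^\times E$ are bounded, and similarly for $q$.
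\end{lem}

\begin{proof}
An equivalence takes perfect generators to perfect generators, so it preserves and reflects boundedness by (F2). The functor $q_*p^*$ preserves bounded above coherent complexes, and its inverse $p_*q^\times$ preserves bounded below coherent complexes. This gives the first claim.

If $G_\pm$ are perfect generators on $X_\pm$, then
\begin{align*}
\RHom(G_- \boxtimes G_+, j_*p^*E) &\simeq \RHom(G_+, \Phi_+(E \otimes G_-^\vee)), \\
\RHom(G_- \boxtimes G_+, j_*p^\times E) &\simeq \RHom(G_- \otimes \Phi_-G_+, E).
\end{align*}
Both complexes are bounded, the second because $\Phi_-G_+$ is perfect. We conclude by (F2).
\end{proof}

\begin{lem}\label{lem:cut}
Assume the proviso in (ii). Let $A \in \Dqc(\hX)$ have coherent cohomology, and suppose $\cH^{n+1}(j_*A) = 0$. Then there is a triangle $A_n' \to A \to A_n''$ of complexes with coherent cohomology such that $A_n' \in \D^{\le n}$, $A_n'' \in \D^{\ge n}$, and $j_*A_n' = \tau_{\le n} j_*A$.
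\end{lem}

\begin{proof}
The coherent sheaves killed by $R^2j_*$ are closed under quotients and extensions. Let $H' \subset H = \cH^n(A)$ be the largest such subsheaf, so that $H/H'$ has no non-zero such subsheaf. Locally on $X_- \times X_+$, the subsheaf of $H/H'$ generated by $R^0j_*(H/H')$ is a quotient of a sum of copies of $\cO_{\hX}$. It is therefore killed by $R^2j_*$, and so $R^0j_*(H/H') = 0$.

Set $A_n' = \fib(\tau_{\le n}A \to (H/H')[-n])$ and $A_n'' = \cone(A_n' \to A)$. Then $j_*A_n' \in \D^{\le n+1}$ and $j_*A_n'' \in \D^{\ge n+1}$. It follows that $\cH^{n+1}(j_*A_n')$ injects into $\cH^{n+1}(j_*A) = 0$, which proves the claim.
\end{proof}

\begin{lem}\label{lem:approx}
Let $A \in {}^\perp\K$. Assume that for all $n \ll 0$ there is a triangle $A_n' \to A \to A_n''$ with $A_n' \in \K \cap \D^{\le n}$ and $A_n'' \in \Db(\hX) \cap \D^{\ge n}$. Then for such $n$ and every $B \in \Db(\hX)$, the functor $\iota$ induces a bijection
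\[
\Hom_{\Db(\hX)/\Kb}(A_n'',B) \longrightarrow \Hom_{\Dqc(\hX)/\K}(A_n'',B) = \Hom(A,B).
\]
The dual statement holds for $A \in \K^\perp$ and $n \gg 0$, with the roles of $A_n'$ and $A_n''$ exchanged.
\end{lem}

\begin{proof}
If $B \in \D^{\ge m+1}$, every map $A \to B$ factors uniquely through $A_m''$. In particular, for $m<n$ we get a map $A_m'' \to A_n''$, whose cone lies in $\Kb$. Surjectivity follows.

For injectivity, write a morphism as $s^{-1}h$, with $h \colon A_n'' \to B'$ and $s \colon B \to B'$ in $\Db(\hX)$. If $\iota$ kills it, then $A \to A_n'' \to B'$ is zero. So $A_m'' \to A_n'' \to B'$ is zero for $m \ll 0$, and $h$ vanishes in $\Db(\hX)/\Kb$. Reversing the arrows proves the dual statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
In both cases $\op_*$ and $\oq_*$ send $\sD$ to $\Db(X_-)$ and $\Db(X_+)$, and their common kernel is zero. By Theorem \ref{thm:general} and Lemma \ref{lem:bounded}, it is enough to construct their left and right adjoints compatibly with those on $\Dqc(\hX)/\K$. Let $E \in \Db(X_-)$.

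(i) The target of $\beta \colon p^*E \to q^\times \Phi_+E$ is bounded below. So $\beta$ factors through $\tau_{\ge n}p^*E \in \Db(\hX)$ for $n \ll 0$. As $Q\beta$ is invertible, $Qp^*E \simeq Qq^\times\Phi_+E$ is a summand of $Q\tau_{\ge n}p^*E$. Thus $Qp^*$ and $Qq^\times$ send bounded coherent complexes to $\sD$. By symmetry, so do $Qq^*$ and $Qp^\times$.

(ii) Apply Lemma \ref{lem:cut} to $A = p^*E$. For $n \ll 0$, Lemma \ref{lem:bounded} gives $A_n' \in \ker j_* \subset \K$. By Lemma \ref{lem:approx}, $A_n''$ corepresents $\Hom(E, \op_*(-))$ on $\sD$. So $\op_*$ has a left adjoint $\lambda$, and the canonical map $Qp^* \to \iota\lambda$ is invertible. In particular $\op_*\lambda \simeq \id$ via the unit, and $\oq_*\lambda \simeq \Phi_+$. The right adjoint is obtained dually from $A = p^\times E$ and $n \gg 0$. The same arguments apply to $q$.

The proviso is clear for finite $j$. Suppose that $p$ has fibres of dimension at most two. Then so does $j$, and $R^2p_*$ kills every quotient of $\cO_{\hX}$. Hence $H^2(j^{-1}(z),\cO) = 0$ for every closed point $z$. The top direct image commutes with base change, so $R^2j_*\cO_{\hX} = 0$.
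\end{proof}

\begin{rmk}
Suppose that $g \colon \hX' \to \hX$ is proper, $g_*\cO \simeq \cO$, and $g_* \colon \Db(\hX') \to \Db(\hX)$ is a Verdier localisation. Then the roofs $\hX'$ and $\hX$ have the same bounded quotient, so the conclusion of (ii) passes from $\hX$ to $\hX'$. By \cite[Corollary 1.3]{Klt} this applies to any resolution of a variety $\hX$ of klt type in characteristic zero.
\end{rmk}

\subsection{Fibres of dimension at most one}

\begin{thm}\label{thm:curves}
Assume that $j$ is a closed immersion and that $p$, $q$ have fibres of dimension at most one. Then $\iota$ is fully faithful. Its essential image consists of the objects $QE$ with $p_*E \in \Db(X_-)$ and $q_*E \in \Db(X_+)$.
\end{thm}

The point is that the construction \eqref{eq:L} preserves coherence, and this is a consequence of the following estimate.

\begin{lem}\label{lem:amplitude}
Under the assumptions of Theorem \ref{thm:curves}, we have $F(\D^{\le 0}) \subset \D^{\le 1}$.
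\end{lem}

\begin{proof}
The kernel $\mathcal{F}$ of $F$ is bounded above with coherent cohomology. It is supported on the image $\Theta$ of $\hX \times_{X_-} \hX$ in $X_+ \times X_+$, which is proper over both factors. It is enough to prove that $\mathcal{F} \in \D^{\le 0}$ and that the fibres of $\Theta \to X_+$ have dimension at most one. For this we may assume that $k$ is algebraically closed.

For a closed point $y \in X_+$, let $C_y \subset X_-$ be the fibre of $q$ and put $A_y = \Phi_-\cO_y$. This complex lies in $\D^{\le 0}$, has support $C_y$, and satisfies $\cH^0(A_y) = \cO_{C_y}$. From $\RG(A_y) = \RG(q_*q^*\cO_y) = k$ we get $H^1(\cO_{C_y}) = 0$.

The derived fibre of $\mathcal{F}$ at $(y,y')$ is $\RG(A_y \otimes A_{y'})$. It lies in degrees at most one, and its first cohomology is $H^1(\cO_{C_y \cap C_{y'}})$. This group is a quotient of $H^1(\cO_{C_y}) = 0$. By Nakayama's lemma, $\mathcal{F} \in \D^{\le 0}$.

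Now take $(y,y') \in \Theta$ with $y \neq y'$, so that $C_y \cap C_{y'} \neq \emptyset$. The complex $\mathrm{R}\mathcal{H}om(A_y,A_{y'})$ has support exactly $C_y \cap C_{y'}$. Indeed, for non-zero bounded coherent complexes $A$, $A'$ over a noetherian local ring with residue field $k$, we have
\[
\RHom(k,\RHom(A,A')) \simeq \RHom_k(k \otimes A, \RHom(k,A')) \neq 0 .
\]
On the other hand $\RHom(A_y,A_{y'}) = 0$, because $\Phi_-$ is fully faithful. So $C_y \cap C_{y'}$ is not finite, and it contains a component of $C_y$. If we choose a closed point $x_i$ on each component of $C_y$, then $y' \in \bigcup_i q(p^{-1}(x_i))$. This set has dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $E \in \Dqc(\hX)$ have bounded coherent pushforwards, and use the notation of \eqref{eq:L}. Then $G = q_*E_1$ lies in $\Db(X_+)$, and by induction
\[
q_*E_{2m+1} \simeq F^mG[2m], \qquad p_*E_{2m+2} \simeq \Phi_-F^mG[2m+1].
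\]
By Lemma \ref{lem:amplitude} these objects lie in $\D^{\le c-m}$ for a constant $c$. Thus only finitely many graded pieces of $NE$ contribute to each degree, and $NE$ is bounded above with coherent cohomology.

The complex $p_*NE = p_*E$ is bounded, and there are exact sequences
\begin{equation}\label{eq:leray}
0 \to R^1p_*\cH^{i-1}(NE) \to \cH^i(p_*NE) \to R^0p_*\cH^i(NE) \to 0 .
\end{equation}
The same holds for $q$. Hence $\tau_{<n}NE \in \K$ for $n \ll 0$, and $QE \simeq \iota(\tau_{\ge n}NE)$. This identifies the essential image.

If $E \in \Db(\hX)$, then $NE \to E$ factors for $n \ll 0$ through a map $\tau_{\ge n}NE \to E$ with cone in $\Kb$. Full faithfulness now follows from Lemma \ref{lem:approx} with $A = NE$.
\end{proof}

\subsection{Uniqueness}\label{sect:unique}

Let $f_\pm \colon X_\pm \to Y$ be proper morphisms with $f_{\pm *}\cO_{X_\pm} \simeq \cO_Y$. Assume that the ordinary fibre product $\hX = X_- \times_Y X_+$ is an invertible roof, and that one of the following holds.
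\begin{enumerate}[(a)]
\item The fibres of $f_\pm$ have dimension at most three.
\item $Y$ is affine and $f_\pm$ are birational morphisms of integral schemes. Moreover, there are tilting bundles $V_\pm$ on $X_\pm$, having $\cO_{X_\pm}$ as a summand, such that $p^*V_- \oplus q^*V_+$ has no higher self-extensions.
\end{enumerate}

\begin{thm}\label{thm:unique}
Let $\sC$ be cocomplete and let $\Psi' \colon \sC \to \Dqc(X_+)$ be spherical, with $T_{\Psi'}^{-1} \simeq F$.
\begin{enumerate}[(i)]
\item If $\RG \circ \Psi' = 0$, there is an equivalence $\sC/\ker \Psi' \simeq \ker \op_*$ carrying $\Psi'$ to $\Psi$. The hypothesis holds whenever the values of $\Psi'$ are supported on a closed subset of codimension at least two.
\item If $H^0(\cO_{X_+}) = k$ and $\RG \circ \Psi' \neq 0$, then $\sC/\ker \Psi'$ is the category of modules over the trivial square-zero extension $\id \oplus F[1]$, and $\Psi'$ is the forgetful functor.
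\end{enumerate}
\end{thm}

The functor in (ii) is conservative and spherical with inverse twist $F$, see \cite{Seg}, \cite{Chr}. It is not killed by $\RG$, whereas $\Psi$ is. So Theorem \ref{intro:unique} follows.

The proof uses two computations, which we defer to the appendix. Lemma \ref{lem:obstruction} lists the obstructions to upgrading an isomorphism of bimodules to one of algebras. Lemma \ref{lem:vanishing} shows that
\begin{equation}\label{eq:vanishing}
\Hom(F,\id) = H^0(\cO_{X_+}) \cdot \eta, \qquad \Ext^i(F^n,\id) = 0 \quad \text{for } n \ge 1,\ i \le \min(-1,2-2n).
\end{equation}

\begin{proof}
Choose a perfect generator $G$ on $X_+$ and a cofibrant model $\Lambda$ of its endomorphism dg algebra, so that $\Dqc(X_+) \simeq \D(\Lambda)$. Since $\Psi'$ has a right adjoint, the object $P = \Psi'^LG$ is compact. Let $\Gamma'$ be its endomorphism dg algebra, and $u' \colon \Lambda \to \Gamma'$ the map induced by $\Psi'^L$.

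The functor $\RHom(P,-) \colon \sC \to \D(\Gamma')$ has a fully faithful left adjoint, and its composition with restriction along $u'$ is $\Psi'$. Hence $\sC/\ker \Psi' \simeq \D(\Gamma')$. Moreover, $\Psi'\Psi'^L$ is given by the bimodule $\Gamma'$, so there is a triangle of $\Lambda$-bimodules
\begin{equation}\label{eq:etaprime}
F \xrightarrow{\eta'} \Lambda \xrightarrow{u'} \Gamma' \to F[1].
\end{equation}
In the same way $\ker \op_* \simeq \D(\Gamma)$ for a dg algebra map $u \colon \Lambda \to \Gamma$ with fibre $\eta$.

By \eqref{eq:vanishing} we have $\eta' = g\eta$ for some $g \in H^0(\cO_{X_+})$. As $\eta$ is invertible on $\cO_{X_+}$,
\[
\Psi'\Psi'^L\cO_{X_+} \simeq \cone(g \colon \cO_{X_+} \to \cO_{X_+}).
\]
So $g$ is a unit if and only if $\Psi'^L\cO_{X_+} = 0$, that is, if and only if $\RG \circ \Psi' = 0$. If the cone is supported in codimension at least two, then $g$ is a unit by the principal ideal theorem.

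In case (i), comparing triangles gives an isomorphism $f \colon \Gamma \to \Gamma'$ in the derived category of bimodules with $fu = u'$. In case (ii) we have $g=0$, and the same holds after replacing $\Gamma$ with the trivial extension $\Lambda \oplus F[1]$.

In either case $\cone(u) \simeq F[1]$, so the obstruction groups of Lemma \ref{lem:obstruction} are $\Ext^{2-2n}(F^n,\Gamma')$ for $n \ge 2$. By \eqref{eq:etaprime} and the invertibility of $F$, they sit in exact sequences
\[
\Ext^{2-2n}(F^n,\id) \to \Ext^{2-2n}(F^n,\Gamma') \to \Ext^{3-2n}(F^{n-1},\id).
\]
The outer terms vanish by \eqref{eq:vanishing}. Therefore $\D(\Gamma') \simeq \D(\Gamma)$, compatibly with restriction to $\Lambda$.
\end{proof}

\section{Examples}\label{sect:examples}

\subsection{Abuaf and Grassmannian flops}\label{sect:abuaf}

Take spherical functors $\Psi_1, \dots, \Psi_m$ from derived categories of dg categories to $\Dqc(X_+)$. The construction of \cite{Bar2} glues them to a spherical functor $\Psi' \colon \sC \to \Dqc(X_+)$ with $T_{\Psi'} \simeq T_{\Psi_m} \cdots T_{\Psi_1}$. The category $\sC$ has a SOD on whose components $\Psi'$ restricts to the $\Psi_i$. Theorem \ref{thm:unique}(i) gives at once the following.

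\begin{cor}\label{cor:glue}
In the setup of Section \ref{sect:unique}, let $F \simeq T_{\Psi_1}^{-1} \cdots T_{\Psi_m}^{-1}$ be a factorisation in which the values of the $\Psi_i$ are supported on a closed subset of codimension at least two. Then $\ker \op_*$ is the quotient of the glued category $\sC$ by the kernel of the glued functor. \qed
\end{cor}

\begin{ex}[Abuaf flop]
Here $X_\pm$ are smooth fivefolds resolving a rational singularity $Y$. The maps $f_-$ and $f_+$ contract $\mathbb{P}^3$ and the three-dimensional quadric $\mathrm{LGr}(2,4)$ to a point \cite{Seg2}. The fibre product is an invertible roof by \cite{Har}, so we are in case (a).

In \cite[\S 3.4.2]{Bar} the functor $F$ is factored into the inverse twists around the five sheaves
\[
S, \quad \cO(-1), \quad S(-1), \quad \cO(-2), \quad S(-2)
\]
on $\mathrm{LGr}(2,4)$, where $S$ is the tautological bundle. It is conjectured there that $\ker \op_*$ is the quotient of the resulting glued category by the kernel of the glued functor. Since $\mathrm{LGr}(2,4)$ has codimension two, this is a case of Corollary \ref{cor:glue}.
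\end{ex}

\begin{ex}[Grassmannian flops]
Let $V$ be a vector space and $0 < r < \dim V$. Let $\mathcal{S}$ and $\mathcal{Q}$ be the tautological bundles on the Grassmannians $\mathbb{G}_-$ of $r$-dimensional subspaces and $\mathbb{G}_+$ of $r$-dimensional quotients of $V$. Then $X_-$, $X_+$ and $\hX$ are the total spaces of $\mathcal{H}om(V,\mathcal{S})$, $\mathcal{H}om(\mathcal{Q},V)$ and $\mathcal{H}om(\mathcal{Q},\mathcal{S})$, and $Y$ is the variety of endomorphisms of rank at most $r$. The roof is invertible \cite{BCFMV}.

Kapranov's bundles $\mathcal{T}_\pm$ on $\mathbb{G}_\pm$ have $\cO$ as a summand and pull back to tilting bundles $V_\pm$ on $X_\pm$ \cite{BLV}. By the Cauchy formula, every Schur power $\mathbb{S}^\lambda \mathcal{S}^\vee$ is a summand of the pushforward of $\cO_{X_-}$ to $\mathbb{G}_-$. So its tensor products with $\mathcal{T}_-$ and $\mathcal{T}_-^\vee$ have no higher cohomology. The same holds for $\mathbb{S}^\lambda \mathcal{Q}$ and $\mathcal{T}_+$. The pushforward of $\cO_{\hX}$ to $\mathbb{G}_- \times \mathbb{G}_+$ is $\bigoplus_\lambda \mathbb{S}^\lambda\mathcal{S}^\vee \boxtimes \mathbb{S}^\lambda \mathcal{Q}$, so the K\"unneth formula gives (b).

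Thus Theorem \ref{thm:unique} holds for every Grassmannian flop, and Corollary \ref{cor:glue} applies to every factorisation of $F$ supported on the flopping locus.
\end{ex}

\subsection{Roofs attached to divisors}

We now prepare the counterexamples in Theorem \ref{intro:compare}. The first lemma supplies invertible roofs. For a $(-2)$-curve on a surface it is the familiar description of the Seidel--Thomas twist.

\begin{lem}\label{lem:divisor}
Let $X$ be a smooth projective variety of dimension $d \ge 2$. Let $Z \subset X$ be an effective divisor with $\RG(\cO_Z) = k$ and $\omega_X|_Z \simeq \cO_Z$. Then $\cO_Z$ is spherical, and the structure sheaf of $W = \Delta \cup (Z \times Z)$ is the kernel of the equivalence $\Phi_W = T_{\cO_Z}(- \otimes \cO(-Z))$.
\end{lem}

\begin{proof}
By adjunction $\cO_Z(Z) \simeq \omega_Z$, so
\[
\RHom(\cO_Z,\cO_Z) \simeq \RG(\cO_Z) \oplus \RG(\omega_Z)[-1] \simeq k \oplus k[-d].
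\]
Hence $\cO_Z$ is spherical and $T_{\cO_Z}$ is an equivalence \cite{ST}. Since $\cO_Z^\vee(-Z) \simeq \cO_Z[-1]$, the kernel of $\Phi_W$ is a non-split extension of $\cO_{Z \times Z}$ by $\cO_\Delta(-Z)$. The sequence
\begin{equation}\label{eq:W}
0 \to \cO_\Delta(-Z) \to \cO_W \to \cO_{Z \times Z} \to 0
\end{equation}
is also non-split, because $\cO_W$ is cyclic. Finally,
\[
\Ext^1(\cO_{Z \times Z}, \cO_\Delta(-Z)) \simeq \Hom(\cO_Z, \cO_Z^\vee(-Z)[1]) = k,
\]
so the two extensions are isomorphic sheaves.
\end{proof}

The second lemma detects the failure of fullness.

\begin{lem}\label{lem:notfull}
Take an invertible roof with $\hX$ projective. If $\iota$ is full, then $LE$ has coherent cohomology for every $E \in \Db(\hX)$.
\end{lem}

\begin{proof}
It is equivalent to prove this for $NE$. Embed $\hX$ in a projective space. By Beilinson's resolution of the diagonal, it suffices to show that each $U = H^i(\hX, NE(m))$ is finite dimensional. Let $\omega^\bullet$ be the dualising complex of $\hX$, and put $B = \omega^\bullet(-m)[-i] \in \Db(\hX)$. By duality,
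\[
U^* \simeq \Hom(NE,B) = \Hom_{\Dqc(\hX)/\K}(E,B).
\]

The roof, the embedding and $E$ are defined over a finitely generated subfield $k_0 \subset k$. The construction \eqref{eq:L} commutes with extension of scalars, so $U = U_0 \otimes_{k_0} k$ and $U^* = \Hom_{k_0}(U_0,k)$.

A morphism in $\Db(\hX)/\Kb$ is a fraction of maps of bounded coherent complexes. It is therefore defined over a finitely generated extension $k_1$ of $k_0$, and the corresponding functional maps $U_0$ into $k_1$. If $U_0$ were infinite dimensional, there would be a functional whose image contains the countable field $\overline{k_0}$. No finitely generated field contains $\overline{k_0}$, so $\iota$ would not be full.
\end{proof}

\subsection{A surface}

\begin{thm}\label{thm:surface}
Let $X$ be a smooth projective surface containing an $A_4$ chain of $(-2)$-curves $C_1, \dots, C_4$. There is an invertible roof with $X_\pm = X$, with $j$ finite, and with fibres of $p$ and $q$ of dimension at most one, such that $\iota$ is not full and $\Kb$ is not left admissible in $\Db(\hX)$.
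\end{thm}

As $X$ is smooth, $p$ and $q$ have finite Tor dimension. So this roof satisfies all the assumptions of \cite[\S 2.3]{Bar}.

\begin{proof}
\emph{The roof.} Apply Lemma \ref{lem:divisor} to $Z = C_1 + \dots + C_4$ to get $W$ and $\Phi_W$. Put $D = C_2 + C_3$ and $S = \cO_D(-C_4)$. This is a line bundle of bidegree $(0,-1)$ on $D$, with $\RG(S) = 0$. It is spherical by Lemma \ref{lem:divisor} for $D$. The complex $S' = S^\vee[1]$ is the line bundle of bidegree $(-1,0)$ on $D$.

Since $Z \cdot C_2 = Z \cdot C_3 = 0$, we have $S(-Z) \simeq S$, and hence $\RG(S \otimes \cO_Z) = 0$. So \eqref{eq:W} gives $\Phi_W S \simeq S$. The kernel of $T_S^{-1}$ is an extension of $\cO_\Delta$ by $M = S' \boxtimes S$. Therefore the kernel $\mathcal{P}$ of the equivalence $\Phi_W T_S^{-1}$ is a sheaf, and there is an exact sequence
\[
0 \to M \to \mathcal{P} \to \cO_W \to 0 .
\]

As $H^1(M) = 0$, the section $1$ of $\cO_W$ lifts to $\mathcal{P}$. Multiplying the lift by functions in the ideal $I_W$ gives a map $\delta \colon I_W \to M$, and
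\[
\mathcal{P} \simeq (\cO_{X \times X} \oplus M) \big/ \{ (a,-\delta a) : a \in I_W \}.
\]
Give $\cO_{X \times X} \oplus M$ the square-zero multiplication. We have $I_WM = 0$ because $D \times D \subset W$, so the submodule by which we divide is an ideal. Thus $\mathcal{P}$ is a commutative algebra, and we define $\hX = \Spec_{X \times X} \mathcal{P}$. It is a nilpotent thickening of $W$, and $q_*p^* \simeq \Phi_WT_S^{-1}$.

\emph{A double quadric in $\hX$.} The restriction of $M$ to $\Pi = C_2 \times C_3$ is $\cO_\Pi(-1,-1)$. We claim that the composition $I_W \xrightarrow{\delta} M \to \cO_\Pi(-1,-1)$ is zero. Away from the single point $\Pi \cap \Delta$ we have $I_W|_\Pi = I_{Z \times Z}|_\Pi$, and this bundle is trivial because $Z \cdot C_2 = Z \cdot C_3 = 0$. The line bundle $\cO_\Pi(-1,-1)$ has no sections on the complement of a point. So the map vanishes there, and hence everywhere. It follows that
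\[
\Sigma = \Spec_\Pi \big(\cO_\Pi \oplus \cO_\Pi(-1,-1)\big),
\]
with the square-zero multiplication, is a closed subscheme of $\hX$.

\emph{Large sheaves in $\K$.} Let $\xi = (x_ay_b)$ be the $2 \times 2$ matrix formed by the standard basis of $H^0(\cO_\Pi(1,1))$, so that $\det \xi = 0$. Set $U_n = (k[t]/t^n)^{4}$ and $K_n = U_n \otimes \cO_\Pi(-1,-1)$. The matrix
\[
\varphi = \begin{pmatrix} 0 & \xi \\ t\,\mathrm{adj}(\xi) & 0 \end{pmatrix} \colon K_n(-1,-1) \to K_n
\]
has square $t \det \xi = 0$. So it makes $K_n$ a sheaf on $\Sigma$, and clearly $K_n \in \Kb$.

A subsheaf of $K_n$ that lies in $\K$ is killed by both projections of $\Pi$, so it has the form $U' \otimes \cO_\Pi(-1,-1)$. Now $\varphi$ is linear in the entries of $\xi$, which are linearly independent. Hence $U'$ is stable under the operator obtained by substituting the identity matrix for $\xi$. The square of this operator is $t$. Thus $U' \supset k^4$ implies $U' = U_n$.

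Let $E = k^4 \otimes \cO_\Sigma(-1,-1)$, and let $e_n \colon E \to K_n$ be induced by $k^4 \subset U_n$. Suppose that all the $e_n$ factor through a single object $A \in \K$. By the exact sequences \eqref{eq:leray} for $A$, we have $\cH^0(A) \in \K$. The image of $\cH^0(A) \to K_n$ is killed by $R^0p_*$ and $R^0q_*$ as a subsheaf, and by $R^1p_*$ and $R^1q_*$ as a quotient. So it lies in $\K$. It contains the image of $e_n$, and therefore equals $K_n$.

The rank $4n$ of $K_n$ on $\Pi$ is unbounded, so $\cH^0(A)$ is not coherent. In particular the inclusion $\Kb \subset \Db(\hX)$ has no left adjoint. Taking $A = LE$ and applying Lemma \ref{lem:notfull}, we see that $\iota$ is not full.
\end{proof}

\subsection{A threefold}

Let $Z$ be an Enriques surface, $\omega = \omega_Z$, and $r \colon X = \mathbb{P}_Z(\cO \oplus \omega) \to Z$. Embed $Z$ in $X$ as a section with normal bundle $\omega$. By Lemma \ref{lem:divisor}, the reduced closed subscheme $\hX = \Delta \cup (Z \times Z)$ of $X \times X$ is an invertible roof. The fibres of $p$ and $q$ have dimension at most two.

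\begin{thm}\label{thm:enriques}
For this roof the functor $\iota$ is not full.
\end{thm}

\begin{proof}
Let $i \colon Z \times Z \to \hX$ be the inclusion and $\rho$ its retraction induced by $r \times r$. Let $\K_0 \subset \Dqc(Z \times Z)$ be the common kernel of $\pr_{1*}$ and $\pr_{2*}$. Then $i_*\K_0 \subset \K$ and $\rho_*\K \subset \K_0$. Hence the functor $R = \rho_*Li_*$ takes values in $\K_0$, and the natural map $\id \to R$ is invertible on $\K_0$.

For $G \in \Db(Z)$ write $\mathbb{L}G = \cone(\RG(G) \otimes \cO_Z \to G)$. Put
\[
A = \mathbb{L}\omega = \cone(\cO_Z[-2] \to \omega), \qquad B_1 = \pr_1^*A, \qquad B_2 = \pr_2^*A .
\]
Then $\RG(A) = 0$. Since $\omega^2 \simeq \cO_Z$ and $\mathbb{L}\cO_Z = 0$, we also have $\mathbb{L}(A \otimes \omega) \simeq A[-1]$.

Let $I$ be the ideal of the diagonal in $Z \times Z$. The map $q^*\cO(-Z) \to \cO_{\hX}$ has cokernel $i_*\cO_{Z \times Z}$ and kernel $i_*(I \otimes \pr_2^*\omega)$. Tensoring with $q^*r^*A$, we get a triangle
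\[
q^*(r^*A \otimes \cO_Z) \to i_*B_2 \to i_*B', \qquad B' = I \otimes \pr_2^*(A \otimes \omega)[2].
\]
As $Lq^* = 0$, this gives $RB_2 \simeq RB'$.

We have $\pr_{2*}B' = 0$ and $\pr_{1*}B' \simeq \mathbb{L}(A \otimes \omega)[1] \simeq A$. So the counit yields a triangle $B_1 \to B' \to \kappa$ with $\kappa \in \K_0$. Moreover $\kappa \neq 0$, because $B_1$ has cohomology in degrees $0$ and $1$, while $B'$ has cohomology in degrees $-2$ and $-1$.

Since $B_1 \in {}^\perp\K_0$, the map $B' \to RB'$ factors through $\kappa$. The composition $\kappa \to RB' \to R\kappa = \kappa$ agrees with the identity on $B'$, and so it is the identity. Hence the triangle $RB_1 \to RB' \to \kappa$ splits, and $RB_2 \simeq RB_1 \oplus \kappa$. Applying the involution $\sigma$ that exchanges the two factors, we obtain
\[
RB_2 \simeq RB_2 \oplus \kappa \oplus \sigma^*\kappa .
\]
A coherent sheaf is not isomorphic to a proper summand of itself. So $RB_2$ does not have coherent cohomology, and since $\rho$ is proper, neither does $Li_*B_2$. We conclude by Lemma \ref{lem:notfull}.
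\end{proof}

\appendix

\section{Computations}

\subsection{Obstructions}

The following lemma is the usual inductive construction of an $A_\infty$-morphism, carried out relative to a base dg algebra. For background see \cite{Kel}.

\begin{lem}\label{lem:obstruction}
Let $u \colon \Lambda \to \Gamma$ and $u' \colon \Lambda \to \Gamma'$ be maps of dg algebras, and set $\overline{\Gamma} = \cone(u)$. Assume that in the derived category of $\Lambda$-bimodules there is an isomorphism $f \colon \Gamma \to \Gamma'$ with $fu = u'$, and that
\[
\Ext^{2-n}\big(\overline{\Gamma}^{\otimes_\Lambda n}, \Gamma'\big) = 0 \qquad \text{for all } n \ge 2 .
\]
Then there is an equivalence $\D(\Gamma') \simeq \D(\Gamma)$ commuting with restriction to $\Lambda$.
\end{lem}

\begin{proof}
Replace $\Gamma$ with a semifree extension $\Lambda\langle x_i \rangle$, and take $\overline{\Gamma} = \Gamma/\Lambda$. Filtering by words in the $x_i$ shows that $\overline{\Gamma}$ is a cofibrant bimodule. So are its tensor powers over $\Lambda$.

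The sequence $\Lambda \to \Gamma \to \overline{\Gamma}$ splits as a sequence of graded bimodules. Its connecting map becomes zero in the derived category after composing with $u'$, so the composition is null-homotopic. Hence $u'$ extends to a chain map of bimodules $f_1 \colon \Gamma \to \Gamma'$. After adding a chain map that factors through $\overline{\Gamma}$, we may assume that $f_1$ represents $f$.

We construct bimodule maps $f_n \colon \overline{\Gamma}^{\otimes_\Lambda n} \to \Gamma'$ of degree $1-n$, for $n \ge 2$, which satisfy the equations $d(f_n) = o_n$ of an $A_\infty$-morphism. Here, with the usual signs,
\[
o_n(a_1, \dots, a_n) = \sum_{i=1}^{n-1} \pm f_{n-1}(\dots, a_ia_{i+1}, \dots) + \sum_{i=1}^{n-1} \pm f_i(a_1, \dots, a_i) f_{n-i}(a_{i+1}, \dots, a_n).
\]
Suppose that $f_1, \dots, f_{n-1}$ have been found. Then $o_n$ is a bimodule map $\Gamma^{\otimes_\Lambda n} \to \Gamma'$ of degree $2-n$. It is closed, by associativity and the previous equations. If some $a_i$ equals $1$, then only two terms survive, and they cancel. So $o_n$ factors through $\overline{\Gamma}^{\otimes_\Lambda n}$. By assumption it is a coboundary, and this gives $f_n$.

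Viewed over $k$, the $f_n$ form a strictly unital $A_\infty$-quasi-isomorphism whose composition with $u$ equals $u'$. Restriction along it is the required equivalence.
\end{proof}

\subsection{Powers of the flop-flop functor}

\begin{lem}\label{lem:vanishing}
In the setup of Section \ref{sect:unique}, the statements \eqref{eq:vanishing} hold.
\end{lem}

\begin{proof}
The map $\eta$ is invertible on $\cO_{X_+}$. So for the first statement it is enough to show that a map $\phi \colon F \to \id$ which vanishes on $\cO_{X_+}$ is zero.

\emph{Case (a).} The kernel of $f_+^*f_{-*}$ is $(f_- \times f_+)^*\cO_{\Delta_Y}$. It lies in $\D^{\le 0}$, and its zeroth cohomology is $\cO_{\hX}$. Truncation therefore gives two triangles
\begin{equation}\label{eq:null}
f_\pm^* f_{\mp *} \to \Phi_\pm \to \Xi_\pm ,
\end{equation}
each the transpose of the other. The kernels of $\Xi_\pm$ lie in $\D^{\le -2}$ and have coherent cohomology supported on $\hX$.

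Apply $(\id \times f_+)_*$ to $(f_- \times f_+)^*\cO_{\Delta_Y} \to \cO_{\hX}$. As $f_{+*}\cO \simeq \cO$ and $p_*\cO \simeq \cO$, both sides become the structure sheaf of the graph of $f_-$, and the map sends $1$ to $1$. So $f_{+*}\Xi_+ = 0$, and likewise $f_{-*}\Xi_- = 0$. Transposing, $\Xi_\pm f_\mp^* = 0$.

Now expand $F^n$ using \eqref{eq:null} in each of its $2n$ factors. Every word containing both kinds of letters vanishes. We are left with a triangle
\[
f_+^*f_{+*} \to F^n \to (\Xi_+\Xi_-)^n .
\]
All the kernels involved are supported on fibre products over $Y$. Hence each convolution is a pushforward along proper fibres of dimension at most three. The kernel of $(\Xi_+\Xi_-)^n$ therefore lies in degrees at most
\[
-4n + 3(2n-1) = 2n-3 ,
\]
and that of $F^n$ lies in degrees at most $\max(0,2n-3)$. Since $\cO_\Delta$ is a sheaf, $\Ext^i(F^n,\id) = 0$ for $i < \min(0,3-2n)$. This is the required vanishing.

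For $n=1$ the estimate gives $\Hom(\Xi_+\Xi_-,\id) = 0$. So $\Hom(F,\id)$ injects into
\[
\Hom(f_+^*f_{+*},\id) = \Hom(\cO_{X_+ \times_Y X_+},\cO_\Delta) = H^0(\cO_{X_+}).
\]
An element of this group is a multiple of the counit, and is determined by its value on $\cO_{X_+}$. Hence $\phi = 0$.

\emph{Case (b).} Identify $\Dqc(X_+)$ with $\D(\Lambda)$, where $\Lambda = \End(V_+)$. Then $F$ is given by the bimodule
\[
\Hom(p^*V_-,q^*V_+) \otimes^{\mathrm{L}}_{\End(V_-)} \Hom(q^*V_+,p^*V_-).
\]
This bimodule and its tensor powers lie in non-positive degrees. So $\Ext^i(F^n,\id) = 0$ for all $i<0$, and $\phi$ is an ordinary bimodule map $H^0(F) \to \Lambda$.

At the generic point of $Y$, the map $\eta$ is invertible and $\Lambda$ is a matrix algebra. So there $\phi$ is a scalar multiple of $\eta$. Evaluating on the summand $\cO_{X_+}$ of $V_+$ shows that the scalar is zero. Since $\Lambda$ is torsion free over $Y$, we get $\phi = 0$.
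\end{proof}

\end{document}
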